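\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Semiregular Polytopes with Prescribed Facets\\ and Finite Interlacing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monson and Schulte showed that two regular $n$-polytopes $\Po$ and $\Q$ with isomorphic facets can be assembled into a semiregular $(n+1)$-polytope, with infinitely many copies alternating around each face of co-rank $2$. They asked whether one can instead close up after $k$ copies of each. We attach to the pair two elementary invariants $m$ and $\lambda$, both finite when the common facet is finite. For $2k>5\lambda$ we prove that assembly is possible if and only if $m$ divides $k$. If $\Po$ and $\Q$ are finite and $k>3\lambda$, the assembled polytope can be taken finite. The bound $2k>5\lambda$ is best possible for every even $\lambda$, and every value of $m$ occurs. No algorithmic criterion covers all pairs: for each fixed $k\geq2$, the problem is undecidable for finite $4$-polytopes. As an application we determine the regular polytopes which have a regular extension with odd last Schl\"afli entry.
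\end{abstract}

\section{Introduction}

Two squares and two triangles take turns around each vertex of a cuboctahedron. Two tetrahedra and two octahedra do the same around each edge of a well-known tessellation of space. These are the classical models for the \emph{alternating semiregular polytopes} of Monson and Schulte~\cite{ms1}. In such an abstract $(n+1)$-polytope, $k$ copies each of two regular $n$-polytopes $\Po$ and $\Q$ alternate around every $(n-2)$-face. One calls $k$ the \emph{interlacing number}.

Clearly $\Po$ and $\Q$ must have isomorphic facets. The main theorem of~\cite{ms1} says that nothing more is needed when $k=\infty$. Finite $k$ was left there as a question, which the same authors pursued in \cite{ms2,ms4}; see also \cite{ms3}. They assembled various particular pairs, some for general $k$, and found other pairs for which certain finite $k$ are impossible. (We have not had the full texts of these sequels at hand, and the elementary obstruction in Proposition~\ref{nec} may overlap with them.) A related special case is the problem of regular extensions. There Pellicer~\cite{pel} realized every even last Schl\"afli entry, while Hartley~\cite{har} showed that hemicubes admit no odd one.

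Here we treat arbitrary pairs $\Po,\Q$. Reflections of $\Po$ and $\Q$ partially permute the faces of the common facet, and from this action we read off a \emph{period} $m$ and an \emph{overlap} $\lambda$. Our main result, Theorem~\ref{main}, says that
\[
\text{for } 2k>5\lambda,\quad \Po \text{ and } \Q \text{ can be assembled if and only if } m\mid k .
\]
The divisibility is necessary for every $k$, even if no symmetry is demanded. For finite $\Po$ and $\Q$, then, the finite interlacing numbers are the multiples of $m$, with finitely many exceptions. In Theorem~\ref{finite} we obtain finite semiregular polytopes whenever, in addition, $k>3\lambda$. Corollary~\ref{ext} gives the application to regular extensions.

The last two sections show how little room remains. In Section~\ref{wreath} we realize every period, including $m=\infty$, for which no finite $k$ works. We also show that assembly can fail with $m=1$ and $2k=5\lambda$ (Theorem~\ref{sharp}). Finally, in Theorem~\ref{undec}, we prove that the unrestricted question is undecidable for each fixed $k$.

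\section{Tail-Triangle Groups and the Free Assembly}

We use the terminology of \cite{arp}. Throughout, $n\geq2$, $k\geq 2$ is an integer, and $\Po,\Q$ are regular $n$-polytopes with a common base facet $\K$. Write
\[
K=\Ga(\K)=\gen{\alpha_0,\ldots,\alpha_{n-2}},\qquad A=\Ga(\Po)=\gen{K,a},\qquad B=\Ga(\Q)=\gen{K,b},
\]
where $a$ and $b$ are the last distinguished generators. Put
\[
\Pi=A*_KB,\qquad t=ab,\qquad \Pi^k=\Pi/M,
\]
where $M$ is the normal closure of $t^k$.

\begin{definition}
A \emph{$k$-assembly} of $\Po$ and $\Q$ is an $(n+1)$-polytope whose facets are divided into a class of copies of $\Po$ and a class of copies of $\Q$, so that every ridge lies in one facet of each class and every $(n-2)$-face lies in exactly $2k$ facets. It is \emph{semiregular} if its automorphism group is vertex-transitive.
\end{definition}

Let $\Ga$ be a quotient of $\Pi$ in which $A$ and $B$ embed. For $0\leq i\leq n-2$, let $\Ga_i$ be generated by all of $\alpha_0,\ldots,\alpha_{n-2},a,b$ except $\alpha_i$. For $-1\leq i\leq n-2$, let $\Ga_i^+=\gen{\alpha_{i+1},\ldots,\alpha_{n-2},a,b}$, and define $A_i^+$ and $B_i^+$ by omitting $b$ and $a$, respectively, from this list. We call $\Ga$ a \emph{tail-triangle C-group} if the generators are distinct and $\gen I\cap\gen J=\gen{I\cap J}$ for all sets $I,J$ of generators.

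By \cite[Theorem 4.7]{ms1}, such a group yields a semiregular polytope $\mathcal S(\Ga)$, which is a $k$-assembly if $t$ has order $k$. Its $i$-faces for $0\leq i\leq n-2$ are the right cosets of $\Ga_i$, its ridges those of $K$, and its facets those of $A$ and $B$. Cosets of different ranks are incident when they meet.

\begin{lemma}\label{crit}
Suppose that in $\Ga$ we have $A\cap B=K$, and also $\Ga_i^+\cap A=A_i^+$ and $\Ga_i^+\cap B=B_i^+$ for $0\leq i\leq n-2$. Then $\Ga$ is a tail-triangle C-group.
\end{lemma}

\noindent\textbf{Proof}. With the extra hypothesis that $\Ga_0^+$ is a C-group, this is \cite[Lemma 4.12]{ms1}. Our hypotheses pass to every $\Ga_j^+$, because $A$ and $B$ are C-groups. Since $\Ga_{n-2}^+=\gen{a,b}$ is a C-group, downward induction on $j$ finishes the proof. \hfill$\square$

\medskip
The group $\Pi$ is itself a tail-triangle C-group \cite[Lemma 5.4]{ms1}, and $\U=\mathcal S(\Pi)$ is the free assembly of \cite[Theorem 5.5]{ms1}. Let $F_i=\Pi_i$ be its base $i$-face, for $0\leq i\leq n-2$. The facets and ridges of $\U$ are the vertices and edges of the Bass--Serre tree $T$ of $\Pi$. For a face $F$ of rank between $0$ and $n-2$, the facets and ridges containing $F$ form a subtree $T_F$, because the co-face of $F$ is connected.

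When $F$ has rank $n-2$ we call $T_F$ a \emph{line}. Every line is a translate of $L=T_{F_{n-2}}$. The infinite dihedral group $D=\gen{a,b}$ is simply transitive on the edges of $L$, and $t$ translates $L$ through two edges.

\section{Two Invariants and an Obstruction}

Let $\Omega$ be the set of faces of $\K$ of ranks $0,\ldots,n-2$. For $F\in\Omega$, the face $Fa$ of $\Po$ may or may not belong to $\Omega$, and likewise for the face $Fb$ of $\Q$.

\begin{definition}\label{inv}
An alternating word in $a,b$ (possibly empty) is \emph{admissible} at $F\in\Omega$ if each initial subword carries $F$ into $\Omega$. The \emph{span} of $F$ is the number of such words, and $F$ is \emph{persistent} if all alternating words are admissible.

The \emph{period} $m$ of $(\Po,\Q)$ is the order of the permutation induced by $ab$ on the persistent faces. The \emph{overlap} $\lambda$ is the supremum of the spans of the other faces in $\Omega$, or $1$ if there are none.
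\end{definition}

Both invariants are computed inside $\Po$ and $\Q$, and either may be infinite; the notation $m\mid k$ implies that $m$ is finite. To interpret them in $T$, note that for $w\in D$ the edge $Kw^{-1}$ of $L$ lies in $T_F$ exactly when $Fw\in\Omega$. As $L\cap T_F$ is connected, the span of $F$ is the number of its edges. In particular, $F$ is persistent exactly when $L\subseteq T_F$.

If $\K$ is finite, so are $m$ and $\lambda$. Indeed, if $L\cap T_F$ were a ray, then infinitely many distinct faces $Ft^j$ would lie in $\Omega$.

\begin{example}\label{lattice}
Suppose $\Po$ and $\Q$ are lattices. The faces common to $\K$ and $\K a$, or to $\K$ and $\K b$, are the faces of $F_{n-2}$. These are fixed by $a$ and $b$. Hence $m=\lambda=1$.
\end{example}

\begin{lemma}\label{lines}
{\rm(a)} A line which shares more than $\lambda$ edges with a subtree $T_F$ lies in $T_F$. In particular, distinct lines share at most $\lambda$ edges.

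{\rm(b)} Suppose $m\mid k$. For a line $\ell=Lg$, the pair $\{\tau_\ell,\tau_\ell^{-1}\}:=\{g^{-1}t^{\pm k}g\}$ depends only on $\ell$. Moreover, $\tau_\ell$ fixes every face $F$ with $\ell\subseteq T_F$.
\end{lemma}

\noindent\textbf{Proof}. For (a), translate so that the line is $L$ and one of the shared edges is $K$. Then $F\in\Omega$ has span greater than $\lambda$, so is persistent.

For (b), the definition of $m$ shows that $t^k$ fixes every $F$ with $L\subseteq T_F$. It remains to prove that $gt^kg^{-1}=t^{\pm k}$ whenever $Lg=L$. Multiplying by an element of $D$, we may assume that $g$ fixes $L$ pointwise. Each $F_ig$ is persistent, so $gt^kg^{-1}$ lies in $\Pi_0\cap\cdots\cap\Pi_{n-2}=D$. It acts on $L$ as $t^k$ does, so it equals $t^k$. \hfill$\square$

\begin{proposition}\label{nec}
If $\Po$ and $\Q$ have a $k$-assembly, then $A$ and $B$ embed in $\Pi^k$, and $m\mid k$.
\end{proposition}

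\noindent\textbf{Proof}. Let $r_j$ send each flag of the assembly to its $j$-adjacent flag. Since $\Po$ and $\Q$ are regular, and $r_n$ commutes with $r_0,\ldots,r_{n-2}$, the assignment
\[
\alpha_j\mapsto r_j,\qquad a\mapsto r_{n-1},\qquad b\mapsto r_nr_{n-1}r_n
\]
defines an action of $\Pi$ on the flags whose facet is in the class of $\Po$. Both $A$ and $B$ act freely, while $t^k$ acts as $(r_{n-1}r_n)^{2k}=1$. This proves the first claim.

Let $\kappa\in K\cap\Pi_iM$, and let $\Phi$ be one of these flags. Then $\Phi$ and $\Phi\kappa$ have the same $i$-face, ridge and facet. By strong flag-connectedness, $\Phi\kappa=\Phi\kappa'$ for some $\kappa'\in K\cap\Pi_i$, and by freeness $\kappa=\kappa'$. Thus $K\cap\Pi_iM\subseteq\Pi_i$.

Now let $F=\Pi_i\kappa_1$ be persistent, and write $Ft^k=\Pi_i\kappa_2$, with $\kappa_1,\kappa_2\in K$. Then $\kappa_2\kappa_1^{-1}\in K\cap\Pi_iM\subseteq\Pi_i$. Hence $Ft^k=F$. \hfill$\square$

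\section{Closing Up the Free Assembly}

We next need a version of Greendlinger's lemma from small cancellation theory \cite[Ch.~V]{ls}, with the lines in the role of relators. We prove it by the standard method of pictures (see, for example, \cite{how}). Assuming $m\mid k$, define the \emph{area} of $g\in M$ to be the least number of factors $\tau_\ell^{\pm1}$ with product $g$.

\begin{lemma}\label{green}
Suppose $m\mid k$ and $2k>5\lambda$. Let $1\neq g\in M$, and let $v$ be a vertex of $T$. Then there is a line $\ell$ sharing more than $\lambda$ edges with the geodesic $[v,vg]$, such that one of $g\tau_\ell^{\pm1}$ has smaller area than $g$.
\end{lemma}

\noindent\textbf{Proof}. We use induction on the area $s\geq1$ of $g$. Let $\Sigma$ be an oriented disc with $s$ holes, with a base point $*$ on its outer boundary $\partial_0$. A shortest factorization of $g$ gives a homomorphism $h:\pi_1(\Sigma)\to M$ sending $\partial_0$ to $g$ and the loops around the holes to the factors.

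We define an $h$-equivariant piecewise linear map $f$ from the universal cover $\widetilde\Sigma$ to $T$. A chosen lift of the loop $\partial_0$ runs along $[v,vg]$ at constant speed. Each boundary component over a hole maps homeomorphically onto the line translated by the corresponding conjugate of $t^{\pm k}$. Since $T$ is contractible, these boundary values extend equivariantly.

The $\Pi$-orbit of a generic point of $T$ has one point inside each edge. Its preimage under $f$ projects to a finite family of disjoint arcs and closed curves in $\Sigma$. We ignore the closed curves. Each hole carries exactly $2k$ endpoints of arcs, and $f$ is constant on each lift of an arc.

The arcs cut $\Sigma$ into regions. A disc region not containing $*$ cannot have just one arc as a side, because $f$ is injective on a lift of the remaining boundary segment. If it has exactly two arcs as sides, call it a rectangle. The components of the union of all arcs and rectangles are the \emph{bands}; each is a single arc or a strip of parallel arcs.

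Shrink every boundary circle to a vertex and every band to an edge. We get a graph on the sphere, possibly disconnected, whose faces are the regions $R$ other than rectangles. If $R$ has $|R|$ sides, Euler's formula gives
\[
\sum_{u}\bigl(6-\deg u\bigr)+\sum_R\bigl(6\chi(R)-2|R|\bigr)=12 .
\]
The region containing $*$ contributes at most $4$, and every other region at most $0$. The vertex $\partial_0$ contributes at most $6$. So some hole has degree at most $5$. As $2k>5\lambda$, some band ending on that hole has more than $\lambda$ arcs, and hence at least two.

Lift this band to $\widetilde\Sigma$. One end lies on a boundary component mapping onto a line $\ell$. The image of the other end runs through the same edges of $\ell$. With respect to the boundary orientation, it does so in the opposite order. There are three cases.

First suppose that the other end is on a different hole. By Lemma~\ref{lines}(a), both boundary components map onto $\ell$. By Lemma~\ref{lines}(b), the loops around the two holes, joined along the band, have mutually inverse images under $h$. A simple curve enclosing just these two holes and the band therefore has trivial image. Then $g$ has area at most $s-2$, which is false.

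Next suppose that the other end is on the same hole. Again both boundary components map onto $\ell$. An arc of the band separates $\Sigma$, and the part not containing $\partial_0$ is a disc with fewer than $s$ holes. Its outer boundary gives a deck transformation taking one of our boundary components to the other. The image $\mu\in M$ of this transformation has area less than $s$, and it reverses $\ell$. Since $\Pi$ inverts no edge, $\mu$ is a non-trivial element fixing a vertex. This contradicts the inductive hypothesis, applied to $\mu$ and that vertex.

So the other end is on $\partial_0$, and we may choose the lift so that this end maps into $[v,vg]$. Then $\ell$ shares more than $\lambda$ edges with $[v,vg]$. Cutting $\Sigma$ along an arc of the band leaves a disc with $s-1$ holes, whose outer boundary has image $g\tau_\ell^{\pm1}$. \hfill$\square$

\begin{lemma}\label{sub}
Suppose $m\mid k$ and $2k>5\lambda$. Then $M$ acts freely on $T$. If $g\in M$ and $T_F$ contains vertices $v$ and $vg$, then $Fg=F$. If moreover $T_F$ is a line $\ell$, then $g\in\gen{\tau_\ell}$.
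\end{lemma}

\noindent\textbf{Proof}. Freeness is immediate from Lemma~\ref{green}. Suppose $v,vg\in T_F$ and $g\neq1$. By Lemma~\ref{lines}, the line $\ell$ supplied by Lemma~\ref{green} lies in $T_F$, and $\tau_\ell$ fixes $F$. Thus $vg\tau_\ell^{\pm1}\in T_F$. By induction on area, $g$ is a product of elements $\tau_\ell^{\pm1}$ with $\ell\subseteq T_F$. Both assertions follow. \hfill$\square$

\begin{theorem}\label{main}
Let $\Po$ and $\Q$ be regular $n$-polytopes with isomorphic facets, with period $m$ and overlap $\lambda$. For every integer $k$ with $2k>5\lambda$, the following are equivalent.

{\rm(a)} $\Po$ and $\Q$ have a $k$-assembly.

{\rm(b)} $m$ divides $k$.

{\rm(c)} $\Pi^k$ is a tail-triangle C-group in which $A$ and $B$ embed and $ab$ has order $k$.

\noindent When they hold, $\mathcal S(\Pi^k)$ is a semiregular $k$-assembly. It is regular, with group $\Pi^k\rtimes C_2$, if $\Po\simeq\Q$. Otherwise its automorphism group is $\Pi^k$.
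\end{theorem}

\noindent\textbf{Proof}. We already know that (c) implies (a), and that (a) implies (b). The last assertions follow from (c) and \cite[Proposition 4.8]{ms1}. So assume (b).

Since $M$ acts freely on $T$, the groups $A$ and $B$ embed in $\Pi^k$. Lemma~\ref{sub}, applied to $L$, gives $M\cap D=\gen{t^k}$. Thus $t$ has order $k$ in $\Pi^k$. It remains to verify the conditions of Lemma~\ref{crit}. Let $v$ be the vertex $A$ of $T$.

Suppose $x\in A$, $y\in B$ and $g=xy^{-1}\in M$. Then $[v,vg]$ has at most two edges. If $g\neq1$, Lemma~\ref{green} puts this geodesic inside a line $\ell$. By Lemma~\ref{sub}, $g$ is then a non-trivial power of $\tau_\ell$, which moves $v$ through at least $2k>2$ edges. Hence $g=1$ and $x=y\in K$.

Finally, suppose $x\in A$ and $x=\pi g$, with $\pi\in\Pi_i^+$ and $g\in M$. For $j\leq i$ we have $F_jx=F_jg$. Both $F_j$ and $F_jx$ lie in the facet $v$, so $v$ and $vg^{-1}$ belong to $T_{F_j}$. By Lemma~\ref{sub}, $g$ fixes $F_j$, and therefore so does $x$. Thus $x\in A\cap\Pi_0\cap\cdots\cap\Pi_i=A_i^+$. The same argument applies to $B$. \hfill$\square$

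\medskip
\noindent\textbf{Remarks}. Part (c) comprises the three tasks listed at the end of \cite[\S5]{ms1}. By Example~\ref{lattice}, two lattices with isomorphic facets can be assembled for every $k\geq3$.

\section{Finite Assemblies and Regular Extensions}

Residual finiteness is a familiar source of finite polytopes \cite[4C]{arp}. Here the vertex-figures of $\mathcal S(\Pi^k)$ may be infinite, so we need more. Recall that a subgroup is \emph{separable} if each element outside it remains outside it in some finite quotient of the group. We use the following known result.

\begin{proposition}[Wise, Agol, Haglund--Wise]\label{agol}
Let a group act properly and cocompactly on a simply connected polygonal complex satisfying the condition $C'(1/6)$. Then the group is hyperbolic, and its quasiconvex subgroups are separable.
\end{proposition}

The action need not be free. Indeed, the walls constructed by Wise \cite{wise} are quasiconvex and are permuted by all automorphisms, and the number separating two vertices grows linearly with their distance \cite{ao}. The group therefore acts properly and cocompactly on the dual cube complex \cite{hrw}. It is virtually special by \cite{agol}, and separability follows from \cite{haw}.

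Suppose now that $\Po$ and $\Q$ are finite, $m\mid k$ and $k>3\lambda$. By Lemma~\ref{sub}, each line projects to an embedded $2k$-cycle in $T/M$. Attach one polygon for each $M$-orbit of lines, and call the resulting complex $\Zc$. It is simply connected, since $M$ acts freely and is generated by the $\tau_\ell$. A path common to two polygons lifts to a path common to two lines, so has length at most $\lambda<2k/6$. Thus $\Zc$ satisfies $C'(1/6)$. The group $\Pi^k$ acts on it properly and cocompactly.

\begin{lemma}\label{qc}
Under these hypotheses, the image of each $\Pi_i$ is quasiconvex in $\Pi^k$.
\end{lemma}

\noindent\textbf{Proof}. Put $F=F_i$, and let $\Zc_F$ be the image of $T_F$. As $\Pi_i$ is transitive on the edges of $T_F$, it suffices to show that $\Zc_F$ is quasiconvex. By Lemma~\ref{sub}, distinct $M$-translates of $T_F$ are disjoint, so paths in $\Zc_F$ lift to $T_F$.

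Join two vertices of $\Zc_F$ by a path $p$ which is shortest in $\Zc_F$, and by an edge path $q$ which is shortest in $\Zc$. Neither contains more than $k$ consecutive edges of a polygon. For $q$ this is clear. For $p$, Lemma~\ref{lines}(a) would put the whole boundary of that polygon in $\Zc_F$, and we could shorten $p$.

Take a reduced disc diagram bounded by $p$ and $q$. By \cite[Theorem 9.4]{mw}, it is a single cell or a ladder, or else it has at least three spurs or shells. Here a shell is a polygon whose boundary consists of at most three pieces and a path on the boundary of the diagram. That path has length at least $2k-3\lambda>k$, so one of the two endpoints of $p$ lies in its interior. Likewise the tip of a spur is an endpoint of $p$. The diagram is therefore a single cell, or a ladder running from one endpoint to the other. Each of its cells meets $p$, so $q$ stays within distance $k$ of $p$. \hfill$\square$

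\begin{theorem}\label{finite}
Let $\Po$ and $\Q$ be finite regular $n$-polytopes with isomorphic facets, and let $k>3\lambda$. Then they have a finite semiregular $k$-assembly if and only if $m\mid k$.
\end{theorem}

\noindent\textbf{Proof}. Necessity is Proposition~\ref{nec}. Suppose $m\mid k$ and put $\Ga=\Pi^k$. By Proposition~\ref{agol} and Lemma~\ref{qc}, the trivial subgroup and all $\Ga_i$ are separable. Choose a finite quotient $\overline\Ga$ which is injective on the finite set $A\cup B\cup\gen{a,b}$, and which, for each $i$, keeps every element of $(A\cup B)\setminus\Ga_i$ outside $\overline\Ga_i$.

In $\overline\Ga$ we still have $A\cap B=K$, and $t$ has order $k$. An element of $A$ with image in $\overline\Ga{}_i^{\,+}$ belongs to $A\cap\Ga_0\cap\cdots\cap\Ga_i=A_i^+$, and similarly for $B$. By Lemma~\ref{crit}, $\mathcal S(\overline\Ga)$ is the required polytope. \hfill$\square$

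\medskip
A \emph{regular extension} of $\Po$ is a regular $(n+1)$-polytope with facets isomorphic to $\Po$.

\begin{corollary}\label{ext}
A regular polytope $\Po$ has a regular extension with odd last Schl\"afli entry if and only if $a$ fixes every face common to the adjacent facets $\K$ and $\K a$. In that case every $q\geq6$ occurs as the last entry. If also $\Po$ is finite and $q\geq7$, the extension can be taken finite.
\end{corollary}

\noindent\textbf{Proof}. Take $\Q=\{\K,2\}$, so that $B=K\times\gen b$. The tail-triangle C-groups for this pair are exactly the string C-groups of regular extensions of $\Po$, and the last entry is the order of $ab$. Now $b$ fixes $\Omega$ pointwise. So the persistent faces are those common to $\K$ and $\K a$, and all others have span $2$. Thus $\lambda\leq2$, while $m$ is $1$ if the stated condition holds and $2$ otherwise. Apply Proposition~\ref{nec} and Theorems~\ref{main} and~\ref{finite}. \hfill$\square$

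\section{Polytopes from Wreath Products}\label{wreath}

To build examples, we first convert fairly arbitrary amalgams into pairs of polytopes. The construction is in the spirit of the twisting operations of \cite[8B]{arp}, and starts from string generators for the symmetric group like those in \cite{fl}.

A \emph{seed} consists of groups $G_a=\gen{X,a}$ and $G_b=\gen{X,b}$ with a common subgroup $X$, where $a$ and $b$ are involutions not in $X$. Its period and overlap are given by Definition~\ref{inv}, with $X$ in place of $\Omega$ and with $a,b$ acting by conjugation. Let $G^k$ be the quotient of $G_a*_XG_b$ by the relation $(ab)^k=1$.

\begin{lemma}\label{real}
Given a seed in which $X$ is perfect and generated by finitely many involutions, there are regular $4$-polytopes $\Po,\Q$ with isomorphic facets and the following properties.

{\rm(a)} They have the same period and overlap as the seed.

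{\rm(b)} If they have a $k$-assembly, then $G_a$ and $G_b$ embed in $G^k$.

{\rm(c)} Suppose $G_a$ and $G_b$ lie in a group $G$ in which $G_a\cap G_b=X$, the order of $ab$ is $k$, and $\gen{a,b}$ meets $G_a$ in $\gen a$ and $G_b$ in $\gen b$. Then $\Po,\Q$ have a semiregular $k$-assembly.

\noindent If the seed is finite, then $\Po$ and $\Q$ are finite and can be computed from it.
\end{lemma}

\noindent\textbf{Proof}. Let $x_1,\ldots,x_s$ be involutions generating $X$. Put $h=3s+4$ and $N=2h$, and let $\Sym_N$ act on $\mathbb Z_N$. We take
\[
K=X\wr\Sym_N,\qquad A=G_a\wr\Sym_N,\qquad B=G_b\wr\Sym_N,
\]
and identify the seed with its copy in coordinate $0$. Let $f\in X^N$ have component $x_i$ at $h-3i$ and at $h+1+3i$, for $1\leq i\leq s$, and component $1$ elsewhere. Define
\[
\alpha_0=(h,\,h+1)\,f,\qquad \alpha_1:j\mapsto -j,\qquad\alpha_2:j\mapsto1-j .
\]
These are involutions, $\alpha_0$ commutes with $\alpha_2$, and $a,b$ commute with $\alpha_0,\alpha_1$.

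We check that the $\alpha_i$ generate $K$. The product $\rho=\alpha_1\alpha_2$ is the cycle $j\mapsto j+1$. The supports of $f$ and $f^\rho$ are disjoint from each other and from $\{h,h+1,h+2\}$. So $(\alpha_0\alpha_0^\rho)^2$ is a $3$-cycle on these three points. With the odd permutation $\rho$ it generates $\Sym_N$, and we then obtain $f$. Commutators of two $\Sym_N$-conjugates of $f$ whose supports meet only in $0$ give every $[x_i,x_j]$ in coordinate $0$. Conjugating further gives their normal closure $X'=X$, and hence all of $K$.

For $i=0,1,2$, let $K_i=\gen{\alpha_j:j\neq i}$, and let $O_i$ be the $K_i$-orbit of $0$. Thus $O_0=\mathbb Z_N$, $O_1=\{0,1\}$ and $O_2=\{0\}$. The stabilizers of $0$ in these three groups are $\gen{\alpha_1}$, $\gen{\alpha_0}$ and $K_2$. Each lies in the subgroup $C\simeq X\wr\Sym_{N-1}$ of elements which fix $0$ and have trivial component there. In particular $K_0\cap K_2=\gen{\alpha_1}$, so $K$ is a string C-group.

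If $J$ is $\gen a$ or $\gen b$, or is $\gen{a,b}$ in the situation of (c), then
\begin{equation}\label{par}
\gen{\alpha_1,\alpha_2,J}=J^N\rtimes K_0,\qquad \gen{\alpha_2,J}=J^{\{0,1\}}\rtimes\gen{\alpha_2}.
\end{equation}
Hence $K_0\cap\gen{\alpha_2,a}=\gen{\alpha_2}$ and $K\cap\gen{\alpha_1,\alpha_2,a}=K_0$. By \cite[2E16]{arp}, $A$ is a string C-group, and similarly so is $B$. Let $\Po$ and $\Q$ be their polytopes.

Part (b) follows from Proposition~\ref{nec} and the homomorphism $G^k\to\Pi^k$ given by coordinate $0$. In (c), equation (\ref{par}) shows that $\gen{A,B}\leq G\wr\Sym_N$ satisfies the conditions of Lemma~\ref{crit}.

For (a), consider a face $F=K_i\kappa$ in $\Omega$. The base $i$-face of $\Po$ has stabilizer $\gen a^{O_i}\rtimes K_i$. So $Fa\in\Omega$ if and only if $\kappa a\kappa^{-1}\in\gen a^{O_i}K$. Now $\kappa a\kappa^{-1}$ has one non-trivial component, which is not in $X$. Thus $Fa\in\Omega$ forces its position to be in $O_i$. This means that $F=K_ix\gamma$ for some $x\in X$ and $\gamma\in C$. The same holds for $b$, so faces not of this form have span $1$.

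For a face of this form, $x$ is determined by $F$, by our description of the stabilizers. The condition becomes $xax^{-1}\in aX$, that is, $axa\in X$; and then $Fa=K_i(axa)\gamma$. The same applies to $b$. So the partial action on these faces is a disjoint union of copies of the partial action on $X$. \hfill$\square$

\begin{example}\label{periods}
Let $X=\Alt_5^{\,m}$, and let $G_a=X\rtimes\gen a$ and $G_b=X\rtimes\gen b$, where $a$ and $b$ permute the factors by $j\mapsto-j$ and $j\mapsto1-j$ modulo $m$. The period is $m$. When $m\mid k$, Lemma~\ref{real}(c) applies to $X\rtimes\mathbb D_{2k}$, where $\mathbb D_{2k}$ is dihedral of order $2k$. We get finite $4$-polytopes which have a $k$-assembly exactly when $m\mid k$.

Instead let $X=\Alt_5*\Alt_5$, and let $a,b$ act as conjugation by involutions from the two factors. Now the period is infinite. The resulting infinite $4$-polytopes have no $k$-assembly for any finite $k$.
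\end{example}

The following device supplies perfect groups. For a finite group $Y$ generated by involutions, let $Y^*$ be the normal closure of $\Alt_6$ in $Y\wr\Alt_6=Y^6\rtimes\Alt_6$. Then $Y^*$ is perfect and generated by involutions. It consists of the elements whose six components have product in $Y'$. In particular, it contains the diagonal copy of $Y$.

We turn to the bound $2k>5\lambda$. In Lemma~\ref{green}, equality would allow a picture in which every hole has five full bands. This suggests using the dodecahedron.

\begin{lemma}\label{dodec}
There are a finite group $E=\gen{Y,a}$ and an involutory automorphism $c$ of $Y$ with these properties. The subgroup $Y$ is generated by involutions, $a\notin Y$ is an involution, and $Y\cap aYa=1$. No group containing $E$ has an element $\hat c$ which induces $c$ on $Y$ by conjugation and satisfies $\hat c^{\,2}=(a\hat c)^5=1$.
\end{lemma}

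\noindent\textbf{Proof}. The Coxeter group
\[
H_3=\gen{c,a,x\mid c^2,\,a^2,\,x^2,\,(ca)^5,\,(ax)^3,\,(cx)^2}
\]
acts simply transitively on the flags $\phi$ of the dodecahedron. Here $c$ changes the vertex $v(\phi)$, $a$ changes the edge $e(\phi)$, and $x$ changes the face. Fix a vertex $v_0$. For each vertex $v$, let $U_v$ be the $\mathbb F_2$-space generated by the three edges at $v$, with the relation that their sum is zero if $v\neq v_0$, and with no relation if $v=v_0$. Let $U=\bigoplus_\phi U_{v(\phi)}$, and write $[\phi,u]$ for the element $u$ of the summand $\phi$. The group $\gen{a,x}\simeq\Sym_3$ acts on $U$ by $[\phi,u]^g=[\phi g,u]$. Put
\[
E=U\rtimes\gen{a,x},\qquad z_\phi=[\phi,e(\phi)],\qquad Y=\gen{z_\phi:\phi\text{ a flag}}\rtimes\gen x .
\]
Then $E=\gen{Y,a}$. We have $Y\cap aYa=1$, because $x\neq axa$, and because the three edges at $v$ are distinct and non-zero in $U_v$. Let $c$ act on $Y$ by $z_\phi\mapsto z_{\phi c}$ and $x\mapsto x$.

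Suppose that $\hat c$ exists in some group $G\supseteq E$. Then $c\mapsto\hat c$, $a\mapsto a$, $x\mapsto x$ defines a homomorphism $g\mapsto\hat g$ from $H_3$ to $G$. Fix a flag $\phi_0$. For $\phi=\phi_0g$, embed $U_{v(\phi)}$ in $G$ by $\iota_\phi(u)=\hat g\,[\phi,u]\,\hat g^{-1}$. The definitions give
\[
\iota_{\phi a}=\iota_{\phi x}=\iota_\phi,\qquad \iota_{\phi c}(e(\phi))=\iota_\phi(e(\phi)).
\]
So $\iota_\phi$ depends only on $v(\phi)$, and each edge $e$ receives the same involution $\zeta_e\in G$ from its two ends.

Label the edges of the dual icosahedron by the $\zeta_e$. The labels have trivial product around each of the nineteen triangles dual to the vertices $v\neq v_0$. These triangles form a disc, so the product around the last triangle is trivial too. This contradicts the embedding of $U_{v_0}$. \hfill$\square$

\medskip
To reach larger overlaps we subdivide the edges, using the next lemma.

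\begin{lemma}\label{copies}
For a finite group $Y$ and $r\geq1$, there is a finite group $X$ generated by copies $Y_1,\ldots,Y_r$ of $Y$ such that:

{\rm(a)} every permutation of the copies, combined with automorphisms of them, extends to an automorphism of $X$;

{\rm(b)} for each $I\subseteq\{1,\ldots,r\}$, killing the $Y_j$ with $j\notin I$ defines a retraction onto $X_I=\gen{Y_i:i\in I}$;

{\rm(c)} for $H=X_{\{2,\ldots,r\}}$, there is a homomorphism from $X$ to the regular wreath product $H\wr Y_1$ taking $Y_1$ identically to the top group and $H$ identically to the coordinate at $1$.
\end{lemma}

\noindent\textbf{Proof}. Define groups $X_I$ recursively. Let $X_\emptyset=1$, and let $X_I$ be the image of the free product of the $Y_j$, $j\in I$, in
\[
\prod_{i\in I}\Bigl(X_{I\setminus i}\times\bigl(X_{I\setminus i}\wr Y_i\bigr)\Bigr).
\]
In the first factor $Y_i$ is killed. In the second it is the top group, and the other $Y_j$ go to the coordinate at $1$.

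We claim that for $J\subseteq I$ the inclusion of generators defines a homomorphism $X_J\to X_I$. Use induction on $|I|$, and consider the $i$th term of the product. If $i\notin J$, use the map $X_J\to X_{I\setminus i}$. If $i\in J$, use the $i$th term in the definition of $X_J$, followed by $X_{J\setminus i}\to X_{I\setminus i}$. This proves the claim. The projections $X_I\to X_{I\setminus i}$ compose to give a left inverse, which proves (b) for $X=X_{\{1,\ldots,r\}}$. Parts (a) and (c) hold by construction. \hfill$\square$

\begin{theorem}\label{sharp}
For every $r\geq1$ there are finite regular $4$-polytopes with isomorphic facets, with $m=1$ and $\lambda=2r$, which have no $5r$-assembly.
\end{theorem}

\noindent\textbf{Proof}. Take $E,Y,c$ from Lemma~\ref{dodec} and $X,H$ from Lemma~\ref{copies}, and identify $Y$ with $Y_1$. Let $b$ be the automorphism of $X$ swapping $Y_j$ and $Y_{j+1}$ for odd $j<r$. Let $\theta$ be the automorphism of $H$ swapping them for even $j<r$. Whichever of these leaves $Y_r$ unpaired is to act on it by $c$. Put $G_b=X\rtimes\gen b$.

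Next we construct a finite group $G_a=\gen{X,a}$ containing $E$, in which $X\cap aXa=H$ and $a$ induces $\theta$ on $H$. Let $\widetilde X$ be the group of functions $f:E\to X$ with $f(ey)=y^{-1}f(e)y$ for $y\in Y$. Form $\widetilde X\rtimes E$, where $(gfg^{-1})(e)=f(g^{-1}e)$. For $h\in H$, let $\tilde h\in\widetilde X$ be trivial off $Y\cup aY$, with $\tilde h(1)=h$ and $\tilde h(a)=\theta(h)$. Then $a\tilde ha=\widetilde{\theta(h)}$.

We claim that $h\mapsto\tilde h$, $y\mapsto y$ extends to an embedding of $X$ in $\widetilde X\rtimes Y$. The group $\widetilde X$ has one $Y$-invariant direct factor for each double coset $YeY$, and we may treat these separately.

For the double coset $Y$, the map $fy\mapsto(f(1)y,y)$ identifies the resulting semidirect product with $X\times Y$. Our assignment becomes the identity of $X$ paired with the retraction onto $Y$, so it is an injective homomorphism. For $YaY$, the cosets $yaY$ are distinct, since $Y\cap aYa=1$. So the semidirect product is $X\wr Y$, and our assignment is the map in Lemma~\ref{copies}(c), followed by $\theta$ in each coordinate. For every other double coset it is just the retraction onto $Y$. This proves the claim.

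Identify $X$ with its image, and put $G_a=\gen{X,a}$. An element $\xi\in X\cap\widetilde X$ is a function with $\xi(1)=\xi$ and $\xi(a)\in H$. Suppose $\xi=a\xi'a$, with $\xi,\xi'\in X$. Projecting to $E$ and using $Y\cap aYa=1$, we see that both lie in $\widetilde X$. Then $\xi=\xi(1)=\xi'(a)\in H$. Thus $X\cap aXa=H$, as required.

We compute the spans for this seed. By Lemma~\ref{copies}(b), each $\xi\in X$ has a \emph{support}, the least $I$ with $\xi\in X_I$. The letters $a,b$ move supports by permuting indices, and $a$ keeps $\xi$ in $X$ exactly when the index $1$ is absent. Starting from an index $i$, one can therefore apply at most $i-1$ alternating letters in one direction, and $2r-i$ in the other. Counting the empty word, each $\xi\neq1$ has span at most $2r$, with equality for $\xi\in Y_1$.

Now replace the seed by $\gen{X^*,a}\leq G_a\wr\Alt_6$ and $\gen{X^*,b}\leq G_b\wr\Alt_6$, with $a,b$ diagonal. The new seed contains the old one diagonally. The elements of $\Alt_6$ are fixed by $a$ and $b$. Every other element of $X^*$ has a non-trivial component, and so has span at most $2r$. Thus $m=1$ and $\lambda=2r$. Let $\Po,\Q$ be given by Lemma~\ref{real}.

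If they had a $5r$-assembly, then $G^{5r}$ would contain $E$. The element $\hat c=(ba)^{r-1}b$ carries $Y_1$ step by step to $Y_r$, applies $c$, and carries it back. So $\hat c$ induces $c$ on $Y$. But $\hat c^{\,2}=1$ and $(a\hat c)^5=(ab)^{5r}=1$, contrary to Lemma~\ref{dodec}. \hfill$\square$

\section{Undecidability Below the Threshold}

By a \emph{system} we mean a finite connected bipartite graph, with a finite elementary abelian $2$-group at each vertex, and an injective homomorphism $S_u\to S_v$ for each edge with left end $u$ and right end $v$. The system is \emph{faithful} if all its groups embed in its colimit $\Lambda$.

We use a theorem of Slofstra. The \emph{solution group} of a finite set of linear equations over $\mathbb F_2$ has a generator for each variable and a central generator $J$, all with square $1$. For each equation, the generators occurring in it commute, and their product is $1$ or $J$ according as the right side is $0$ or $1$. No algorithm decides from the equations whether $J=1$ \cite[\S2 and Corollary 3.3]{slo}. The step of listing quotients in the next proof is also used in \cite{bw}.

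\begin{lemma}\label{faith}
No algorithm decides whether a system is faithful.
\end{lemma}

\noindent\textbf{Proof}. Consider a solution group, discarding variables which occur in no equation. Take a left vertex with group $C_2$ for each generator, including $J$. Take a right vertex for each equation, with the elementary abelian group generated by $J$ and its variables, subject to that equation. With the obvious edges and maps, the graph is connected and the colimit is the solution group. However, the maps need not be injective.

List the finitely many ways to pass to quotients of these vertex groups so that the maps descend to injections and $J$ survives. If one of the resulting systems is faithful, then $J\neq1$ in the solution group. Conversely, if $J\neq1$, the images of the vertex groups in the solution group form a faithful system on the list. A test for faithfulness would therefore decide whether $J=1$. \hfill$\square$

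\begin{lemma}\label{polygon}
From a system and $k\geq2$ one can compute finite elementary abelian $2$-groups $Y_j$ and finite groups $V_j=\gen{Y_j,Y_{j+1}}$, with $j$ taken modulo $2k$, such that:

{\rm(a)} for each $j$, one of $V_{j-1}$ and $V_j$ is abelian;

{\rm(b)} if the system is faithful, the $V_j$ lie in a common group, with $V_{j-1}\cap V_j=Y_j$;

{\rm(c)} if the $V_j$ have embeddings in a common group which agree on the $Y_j$, the system is faithful.
\end{lemma}

\noindent\textbf{Proof}. Let $R$ be the $\mathbb F_2$-space with a basis vector $\eps_i$ for each edge $i$, and let $u(i),v(i)$ be the ends of $i$. Let $R_1$ be spanned by the $\eps_i+\eps_j$ with $u(i)=u(j)$, and $R_2$ by those with $v(i)=v(j)$. The cosets $O_{u(i)}=\eps_i+R_1$ are disjoint for distinct left vertices, as are the cosets $O_{v(i)}=\eps_i+R_2$ for distinct right vertices. With $R_1$ and $R_2$ translating coordinates, put
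\[
V_{2k}=\Bigl(\prod_uS_u^{O_u}\Bigr)\rtimes R_1,\qquad V_2=\Bigl(\prod_vS_v^{O_v}\Bigr)\rtimes R_2 .
\]
Let $Y_1=\prod_iS_{u(i)}\leq V_{2k}$ and $Y_2=\prod_iS_{v(i)}\leq V_2$, with the $i$th factor in coordinate $\eps_i$. The maps of the system embed $Y_1$ in $V_1:=Y_2$. Finally put
\[
Y_3=R_2,\quad Y_4=\cdots=Y_{2k}=R_1,\quad V_3=R_1+R_2,\quad V_j=R_1\ \ (4\leq j<2k).
\]
Only $V_2$ and $V_{2k}$ can be non-abelian, which gives (a). If the system is faithful, all these groups are subgroups of the regular wreath product $\Lambda\wr R$, and (b) follows by comparing coordinates.

For (c), fix an edge $i_0$. By connectedness, $\eps_i+\eps_{i_0}\in V_3$ for every $i$. Embed $S_{v(i)}$, and with it $S_{u(i)}$, in the common group by conjugating the $i$th factor of $Y_2$ by $\eps_i+\eps_{i_0}$. The relations of $V_2$ show that the embedding of $S_v$ does not depend on the edge chosen at $v$. Those of $V_{2k}$ show the same for $S_u$. These embeddings factor through $\Lambda$, so the system is faithful. \hfill$\square$

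\begin{theorem}\label{undec}
Fix $k\geq2$. No algorithm decides whether two finite regular $4$-polytopes with isomorphic facets have a $k$-assembly, or whether they have a semiregular one.
\end{theorem}

\noindent\textbf{Proof}. Given a system, take the groups of Lemma~\ref{polygon}, and put $W_j=\gen{Y_j^*,Y_{j+1}^*}\leq V_j^*$. Then $W_j$ contains the diagonal copy of $V_j$. List the elements of $\mathbb D_{2k}=\gen{a,b}$ as $d_1,\ldots,d_{2k}$, where $d_{j+1}=d_ja$ for odd $j$ and $d_{j+1}=d_jb$ for even $j$. Define a seed by $X=\prod_jY_j^*$ and
\[
G_a=\Bigl(\prod_{j\text{ odd}}W_j\times W_j\Bigr)\rtimes\gen a,\qquad
G_b=\Bigl(\prod_{j\text{ even}}W_j\times W_j\Bigr)\rtimes\gen b .
\]
Here $Y_j^*$ occupies coordinate $d_j$, the two copies of $W_j$ occupy $d_j$ and $d_{j+1}$, and $a,b$ permute coordinates by right multiplication. Compute $\Po$ and $\Q$ as in Lemma~\ref{real}.

Suppose the system is faithful, and let $G_0$ be the group in Lemma~\ref{polygon}(b). Inside $G_0\wr\Alt_6$, an element of $W_{j-1}\cap W_j$ has components in $Y_j$. Their product is trivial, by Lemma~\ref{polygon}(a). Thus $W_{j-1}\cap W_j=Y_j^*$. So Lemma~\ref{real}(c) applies to the regular wreath product $(G_0\wr\Alt_6)\wr\mathbb D_{2k}$, and there is a semiregular $k$-assembly.

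Conversely, suppose there is any $k$-assembly, so that $G_a$ and $G_b$ embed in $G^k$. Write $w_{d}$ for an element $w$ placed in coordinate $d$. The maps
\[
W_j\to G^k,\qquad w\mapsto d_j\,w_{d_j}\,d_j^{-1}=d_{j+1}\,w_{d_{j+1}}\,d_{j+1}^{-1},
\]
are injective and agree on the $Y_j^*$. Restricting to the diagonal copies of the $V_j$, we see from Lemma~\ref{polygon}(c) that the system is faithful. The theorem now follows from Lemma~\ref{faith}. \hfill$\square$

\medskip
\noindent\textbf{Remarks}. We leave two questions open. One is whether the bound $2k>5\lambda$ is also exact for each odd $\lambda$. The other is whether the assemblies of finite polytopes in Theorem~\ref{main} can always be taken finite when $5\lambda<2k\leq6\lambda$. In that range $\Zc$ need not satisfy $C'(1/6)$, so our proof of Theorem~\ref{finite} does not apply.

\end{document}
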